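\documentclass[a4paper, reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath,microtype}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mbf}[1]{\mathbf{#1}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\TB}{TH}
\DeclareMathOperator{\LM}{LM}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Tensor theta norms without $S$-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theta norms of Rauhut and Stojanac are semidefinite relaxations of the tensor nuclear norm. Their computation rests on the theorem that certain minors of order two, together with the equation of the unit sphere, form a reduced Gr\"obner basis. We prove this theorem directly from the definition, for all orders and dimensions. Substituting a generic rank-one tensor turns every element of the ideal into a multiple of a single polynomial, and one comparison of leading monomials finishes the proof. Neither $S$-polynomials nor Buchberger's criteria are needed. We also give short proofs that the theta norms equal the nuclear norm for matrices, do not depend on the tensor format, and converge to the nuclear norm. The last proof avoids the Positivstellensatz and yields an explicit rate.
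\end{abstract}

\maketitle

\section{Introduction and Motivation}

Nuclear norm minimization is a standard method for reconstructing a matrix of low rank from few linear measurements. For tensors of order at least three, already the evaluation of the nuclear norm is NP-hard \cite{FL}. The theta bodies of Gouveia, Parrilo and Thomas \cite{GPT} offer tractable substitutes, as was suggested in \cite{CRPW}. Rauhut and Stojanac \cite{RS} developed this approach for an ideal $J_d$ whose real zeros are the rank-one tensors of order $d$ and unit Frobenius norm, and called the resulting norms $\theta_k$-norms.

To write down the corresponding semidefinite programs, one has to compute modulo $J_d$. The main theorem of \cite{RS}, Theorem~4.4 there, makes this possible by identifying the reduced Gr\"obner basis of $J_d$. It consists of quadratic binomials and one further polynomial $g$, which defines the unit sphere. The purpose of this article is to give a simpler proof of that theorem.

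\subsection{Earlier proofs}

The proof in \cite{RS} verifies Buchberger's criterion by following the division algorithm through up to six iterations for each $S$-polynomial. The shortest proof that we know of is due to R\"ohrich and Zhou \cite[Section~2.3]{RZ}. They show that division by the binomials sorts the subscripts of a monomial, compute the $S$-polynomial of two binomials, and observe that its two terms are sorted to the same monomial. The criterion on relatively prime leading monomials takes care of $g$, and Buchberger's criterion then gives the result.

The binomials alone have a longer history. They are the relations which Hibi \cite{Hi} attached to a distributive lattice, here a product of chains, and they are an instance of the sorting relations of Sturmfels \cite[Chapter~14]{St}. The classical argument for them substitutes a generic rank-one tensor (the Segre parametrization) and uses that a sorted monomial can be read off from its image. A version for the minors of a tensor is given by H\`a \cite[Section~1]{Ha}. This argument describes the kernel of the substitution, which does not contain $g$. The usual way of adjoining $g$ goes through the two criteria of Buchberger again.

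\subsection{Reduction to one polynomial}

We take the substitution and the sorted monomials from these works. Our observation is that the substitution should be applied to $g$ as well. It maps $J_d$ into a \emph{principal} ideal, and for principal ideals no criterion is needed, since the leading monomial of a product is the product of the leading monomials. This one fact replaces the analysis of the division algorithm, the $S$-polynomials and both criteria. The binomials need no separate treatment, and none of the results quoted above is used.

\subsection{Some notation}

Throughout, $d\geq 2$ and $n_1,\ldots,n_d\geq 1$ are fixed, and $[n]=\{1,\ldots,n\}$. The ring $\R[\mbf{x}]$ has one variable $x_{\ba}$ for each subscript $\ba\in[n_1]\times\cdots\times[n_d]$, and $\mbf{1}=(1,\ldots,1)$. We write $\ba\leq\bb$ if $\alpha_i\leq\beta_i$ for all $i$, and call $\ba,\bb$ \emph{incomparable} if neither $\ba\leq\bb$ nor $\bb\leq\ba$. Their entrywise minimum and maximum are $\ba\wedge\bb$ and $\ba\vee\bb$. Put
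\[
f^{(\ba,\bb)}=x_{\ba}x_{\bb}-x_{\ba\wedge\bb}\,x_{\ba\vee\bb},
\qquad
g=\sum_{\ba}x_{\ba}^2-1 .
\]
Note that $f^{(\ba,\bb)}=f^{(\bb,\ba)}$, and that this polynomial is zero for comparable subscripts. The objects of study are
\begin{equation}\label{eq:G}
\G_d=\{f^{(\ba,\bb)}:\ba,\bb\text{ incomparable}\}\cup\{g\},
\qquad
J_d=\langle\G_d\rangle .
\end{equation}
As in \cite{RS}, the ring $\R[\mbf{x}]$ carries the grevlex order, with $x_{\ba}>x_{\bb}$ whenever $\ba$ precedes $\bb$ lexicographically. In particular, $x_{\mbf{1}}$ is the largest variable. The leading monomial of $p\neq0$ is denoted by $\LM(p)$.

\subsection{Structure of the paper}

Section~\ref{sec:theta} recalls theta bodies, and Section~\ref{sec:matrix} determines them for matrices. The main theorem is proved in Subsection~\ref{sec:main}, which depends only on the notation above and on the basic notions collected in Appendix~\ref{sec:app}. Subsection~\ref{sec:other} gives other descriptions of $J_d$, and Section~\ref{sec:conv} uses one of them to prove convergence of the $\theta_k$-norms.

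\section{Theta bodies}\label{sec:theta}

The following notions come from \cite{GPT}.

\begin{definition}
Let $J\subseteq\R[\mbf{x}]$ be an ideal and $k\geq1$. A polynomial is \emph{$k$-sos mod $J$} if it is congruent modulo $J$ to a sum of squares of polynomials of degree at most $k$. The \emph{theta body} $\TB_k(J)$ consists of the points $\mbf{X}$ such that $p(\mbf{X})\geq 0$ whenever $p$ has degree at most one and is $k$-sos mod $J$.
\end{definition}

The $\theta_k$-norm has unit ball $\TB_k(J_d)$. The nuclear norm $\|\cdot\|_*$ has unit ball $\conv(\V)$, where
\[
\V=\{\mbf{v}^1\otimes\cdots\otimes\mbf{v}^d:\ \mbf{v}^i\in\R^{n_i},\ \|\mbf{v}^i\|_2=1\}.
\]
The set $\V$ lies in the real zero set $\nu_{\R}(J_d)$ of $J_d$. The two sets are in fact equal, but we only need the inclusion, which gives
\begin{equation}\label{eq:nested}
\TB_1(J_d)\supseteq\TB_2(J_d)\supseteq\cdots\supseteq\conv(\nu_{\R}(J_d))\supseteq\conv(\V).
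\end{equation}
Let $\mathcal{L}$ be the set of homogeneous linear polynomials $\ell$ with $|\ell|\leq1$ on $\V$. This is the unit ball of the dual norm, so that
\begin{equation}\label{eq:dual}
\|\mbf{X}\|_*=\max_{\ell\in\mathcal{L}}\ell(\mbf{X}).
\end{equation}

\section{The matrix case}\label{sec:matrix}

For $d=2$, the binomials in $\G_2$ are, up to sign, all minors of order two of the matrix $\mbf{X}=(x_{ij})$. Here the relaxation loses nothing. The proof below is a coordinate-free variant of the computation in \cite{RS}.

\begin{theorem}[{\cite[Theorem~3.5]{RS}}]
For $d=2$, all sets in \eqref{eq:nested} coincide.
\end{theorem}

\begin{proof}
Let $\ell\in\mathcal{L}$. Then $\ell=\sum A_{ij}x_{ij}$ for a matrix $\mbf{A}$ of spectral norm at most one. With $\mbf{Y}=\mbf{A}^T\mbf{X}$ we have, modulo $J_2$,
\[
\ell^2=\sum_{i,j,k,l}A_{ij}A_{kl}x_{ij}x_{kl}\equiv\sum_{i,j,k,l}A_{ij}A_{kl}x_{il}x_{kj}=\tr(\mbf{Y}^2).
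\]
Since $\tr(\mbf{Y}^2)\leq\|\mbf{Y}\|_F^2\leq\|\mbf{X}\|_F^2$ for every real matrix $\mbf{X}$, the quadratic form $q=\|\mbf{X}\|_F^2-\tr(\mbf{Y}^2)$ is a sum of squares of linear forms. Hence
\[
2(1-\ell)=(1-\ell)^2+1-\ell^2\equiv(1-\ell)^2+q
\]
is $1$-sos mod $J_2$. By \eqref{eq:dual}, $\TB_1(J_2)\subseteq\conv(\V)$.
\end{proof}

\section{The tensor case}

\subsection{The Gr\"obner basis for tensors of any order}\label{sec:main}

We introduce variables $u_{ij}$, $i\in[d]$, $j\in[n_i]$, and order the monomials of $\R[\mbf{u}]$ lexicographically, with $u_{11}>u_{12}>\cdots>u_{dn_d}$. The Segre substitution is the algebra homomorphism
\[
\varphi:\R[\mbf{x}]\to\R[\mbf{u}],\qquad
\varphi(x_{\ba})=u_{1\alpha_1}u_{2\alpha_2}\cdots u_{d\alpha_d}.
\]
With $w=u_{11}u_{21}\cdots u_{d1}$, it satisfies
\begin{equation}\label{eq:phi}
\varphi(f^{(\ba,\bb)})=0,\qquad
\varphi(g)=\prod_{i=1}^d\Big(\sum_{j=1}^{n_i}u_{ij}^2\Big)-1,\qquad
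\LM(\varphi(g))=w^2 .
\end{equation}

A monomial is \emph{sorted} if it can be written as $m=x_{\ba^1}\cdots x_{\ba^k}$ with $k\geq0$ and $\ba^1\leq\cdots\leq\ba^k$. In this case, for every $i\in[d]$,
\begin{equation}\label{eq:read}
\begin{gathered}
\alpha^1_i\leq\cdots\leq\alpha^k_i\ \text{ is the list, with multiplicities,}\\
\text{of the indices $j$ of the factors $u_{ij}$ of $\varphi(m)$.}
\end{gathered}
\end{equation}
Thus distinct sorted monomials have distinct images. For instance, the image $(u_{11}^2u_{12})(u_{21}u_{22}^2)(u_{32}^2u_{33})$ gives the lists $(1,1,2)$, $(1,2,2)$, $(2,2,3)$. Taking their first, second and third entries, we recover $m=x_{112}x_{122}x_{223}$.

\begin{theorem}[{\cite[Theorem~4.4]{RS}}]\label{thm:main}
For the grevlex order, $J_d$ has the reduced Gr\"obner basis $\G_d$.
\end{theorem}

\begin{proof}
If $\ba$ and $\bb$ are incomparable, then $x_{\ba\vee\bb}$ is smaller than the other three variables in $f^{(\ba,\bb)}$, so $\LM(f^{(\ba,\bb)})=x_{\ba}x_{\bb}$. Moreover, $\LM(g)=x_{\mbf{1}}^2$. The standard monomials, that is, those divisible by none of these, are therefore the sorted monomials not divisible by $x_{\mbf{1}}^2$. The image of a standard monomial is not divisible by $w^2$. Otherwise every list in \eqref{eq:read} would begin with $1,1$, which means $\ba^1=\ba^2=\mbf{1}$.

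By Definition~\ref{def:GB}, we have to show that a nonzero linear combination $r$ of standard monomials cannot lie in $J_d$. Its monomials have distinct images, so $\varphi(r)\neq0$, and no monomial of $\varphi(r)$ is divisible by $w^2$. But if $r\in J_d$, then \eqref{eq:phi} gives $\varphi(r)=h\,\varphi(g)$ for some $h\neq 0$, and hence
\[
\LM(\varphi(r))=\LM(h)\,w^2 ,
\]
a contradiction. So $\G_d$ is a Gr\"obner basis.

It is reduced because its elements are monic, their leading monomials are distinct and of the same degree, and their other monomials, namely $x_{\ba\wedge\bb}x_{\ba\vee\bb}$, $x_{\ba}^2$ with $\ba\neq\mbf{1}$, and $1$, are standard.
\end{proof}

\begin{remark}
The set \eqref{eq:G} is the set $\G_d$ of \cite{RS} in different notation. There, a pair $(\ba,\bb)$ is classified by $\mathcal{S}=\{i:\alpha_i\neq\beta_i\}$ and $\mathcal{M}=\{i:\alpha_i>\beta_i\}$. It is incomparable exactly if $\emptyset\neq\mathcal{M}\neq\mathcal{S}$. Exchanging $\ba$ and $\bb$ replaces $\mathcal{M}$ by $\mathcal{S}\setminus\mathcal{M}$, and the family $\mathcal{P}_{\mathcal{S}}$ in \cite{RS} selects one of these two sets. The cases $d=2$ and $d=3$, which are proved separately in \cite[Lemma~3.2 and Theorem~4.2]{RS}, are included in Theorem~\ref{thm:main}.
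\end{remark}

\begin{remark}
The proof works over any field. With $x_{\mbf{1}}^p$ and $w^p$ in place of the squares, it also applies to $g=\sum_{\ba}x_{\ba}^p-1$ for every integer $p\geq2$, and so recovers the corresponding part of \cite[Theorem~2.4]{RZ}.
\end{remark}

\subsection{Other descriptions of the ideal}\label{sec:other}

Property \eqref{eq:read} also yields the classical fact that the binomials generate $\ker\varphi$. Together with the usual homogenization argument, this allows us to check congruences modulo $J_d$ pointwise.

\begin{corollary}\label{cor:vanish}
A polynomial belongs to $J_d$ if and only if it vanishes on $\V$.
\end{corollary}

\begin{proof}
The generators of $J_d$ vanish on $\V$. Conversely, let $p$ vanish on $\V$. As $\V=-\V$, so do the even and odd parts of $p$, and we may assume that $p$ is even or odd. Multiplying its homogeneous components by suitable powers of $g+1$, we obtain a homogeneous polynomial $P\equiv p$ mod $J_d$. It vanishes on all multiples of points of $\V$, so $\varphi(P)=0$. Modulo the binomials alone, $P$ is congruent to a linear combination $r$ of sorted monomials, see Appendix~\ref{sec:app}. Then $\varphi(r)=0$, and \eqref{eq:read} gives $r=0$.
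\end{proof}

For $\tau\subseteq[d]$, let $\mbf{X}^{\tau}$ be the matricization of $\mbf{X}=(x_{\ba})$ with row index $(\alpha_i)_{i\in\tau}$ and column index $(\alpha_i)_{i\notin\tau}$. Let $J_{d,\mathrm{HOSVD}}$ be generated by $g$ and the minors of order two of $\mbf{X}^{\{1\}},\ldots,\mbf{X}^{\{d\}}$. Define $J_{d,\mathrm{TT}}$ in the same way from $\mbf{X}^{[1]},\ldots,\mbf{X}^{[d-1]}$. The next proof condenses the telescoping argument of \cite{RS}.

\begin{theorem}[{\cite[Theorem~4.6]{RS}}]
We have $J_{d,\mathrm{HOSVD}}=J_{d,\mathrm{TT}}=J_d$.
\end{theorem}

\begin{proof}
Up to sign, the minors of order two of $\mbf{X}^{\tau}$ are the nonzero differences $x_{\ba}x_{\bb}-x_{\ba'}x_{\bb'}$, where $\ba',\bb'$ arise from $\ba,\bb$ by exchanging the entries in the positions $\tau$. Such a difference equals $f^{(\ba,\bb)}-f^{(\ba',\bb')}$ and so lies in $J_d$.

Conversely, fix one of the first two ideals, and consider the sets $\tau$ for which it contains all these differences. They include $[d]$, and performing two exchanges in succession shows that they are closed under symmetric difference. In both cases they therefore include all singletons, and hence all subsets of $[d]$. The choice $\tau=\{i:\alpha_i>\beta_i\}$ gives $f^{(\ba,\bb)}$.
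\end{proof}

\section{Convergence of the theta norms}\label{sec:conv}

In \cite[Theorem~5.1]{RS}, convergence is deduced from a consequence of Schm\"udgen's Positivstellensatz. Corollary~\ref{cor:vanish} lets us write down the sums of squares instead. We use the averaging argument by which Barvinok \cite{Ba} compared $L^\infty$ and $L^{2k}$ norms on the orbit of a compact group.

\begin{theorem}
Let $k\geq 1$ and $D_k=\prod_{i=1}^d\binom{n_i+k-1}{k}$. Every tensor $\mbf{X}$ satisfies
\[
\|\mbf{X}\|_{\theta_k}\leq\|\mbf{X}\|_*\leq D_k^{1/(2k)}\,\|\mbf{X}\|_{\theta_k}.
\]
In particular, $\bigcap_{k\geq1}\TB_k(J_d)=\conv(\nu_{\R}(J_d))=\conv(\V)$.
\end{theorem}

\begin{proof}
The first inequality follows from \eqref{eq:nested}. For the second, let $\mu$ be the distribution of $\mbf{v}^1\otimes\cdots\otimes\mbf{v}^d$ for independent, uniformly distributed unit vectors. Its support is $\V$. Let $\mathcal{H}\subseteq L^2(\mu)$ consist of the restrictions to $\V$ of the homogeneous polynomials of degree $k$. The monomials of degree $k$ have $D_k$ different images under $\varphi$, so $D=\dim\mathcal{H}\leq D_k$.

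The function $p_1^2+\cdots+p_D^2$ is the same for all orthonormal bases $p_1,\ldots,p_D$ of $\mathcal{H}$. The group $O(n_1)\times\cdots\times O(n_d)$ acts transitively on $\V$ and isometrically on $\mathcal{H}$, so this function is constant. Integration shows that its value is $D$.

Let $\ell\in\mathcal{L}$. Then $\ell^k$ has norm at most one in $\mathcal{H}$, and we may choose the basis so that $\ell^k=cp_1$ with $0\leq c\leq1$. For $t=D_k^{-1/(2k)}\ell$ we obtain
\[
D_k(1-t^{2k})=(D_k-D)+(1-c^2)p_1^2+p_2^2+\cdots+p_D^2\quad\text{on }\V .
\]
By Corollary~\ref{cor:vanish}, $1-t^{2k}$ is $k$-sos mod $J_d$. So is $1-t$, by the identity
\[
2k(1-t)=(1-t^{2k})+k(1-t)^2+\sum_{j=0}^{k-2}(k-1-j)\,(t^j-t^{j+2})^2 .
\]
Thus $\ell\leq D_k^{1/(2k)}$ on $\TB_k(J_d)$, and \eqref{eq:dual} gives the second inequality. Finally, $D_k\leq(k+1)^{n_1+\cdots+n_d-d}$ implies $D_k^{1/(2k)}\to1$, so the last claim follows from \eqref{eq:nested}.
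\end{proof}

\begin{remark}
For fixed dimensions, the relative error is $O(k^{-1}\log k)$. We do not claim that this is optimal. For the sum-of-squares hierarchy on a single sphere, Fang and Fawzi \cite{FF} obtain the rate $O(k^{-2})$ by a finer analysis.
\end{remark}

\appendix
\section{Monomial orders and Gr\"obner bases}\label{sec:app}

The following notions are standard, see \cite{CLO}. The \emph{lexicographic} order compares two monomials at the largest variable in which their exponents differ, and the one with the larger exponent is larger. The \emph{grevlex} order first compares degrees. For equal degrees it looks at the smallest variable in which the exponents differ, and the monomial with the smaller exponent is larger. Both orders are preserved under multiplication by a monomial, so $\LM(pq)=\LM(p)\LM(q)$ for $p,q\neq0$.

Let $\G\subset\R[\mbf{x}]$ be a finite set of nonzero polynomials and $J=\langle\G\rangle$. A monomial is \emph{standard} if it is not divisible by $\LM(p)$ for any $p\in\G$. Every other monomial is congruent modulo $J$ to a linear combination of smaller ones. By induction along the grevlex order, every polynomial is thus congruent to a linear combination of standard monomials, whatever $\G$ is. As in \cite{RS}, Gr\"obner bases are defined by the uniqueness of this remainder.

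\begin{definition}\label{def:GB}
The set $\G$ is a \emph{Gr\"obner basis} of $J$ if $J$ contains no nonzero linear combination of standard monomials. It is \emph{reduced} if, in addition, its elements are monic and no monomial of one element is divisible by the leading monomial of another.
\end{definition}

This agrees with the other common definition, which requires that no nonzero $p\in J$ have a standard leading monomial. Indeed, rewriting the lower terms of such a $p$ as above produces a nonzero combination of standard monomials in $J$, and the converse is immediate.

\end{document}
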